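\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ag}{\widehat{\mathfrak g}}
\newcommand{\w}{\mathsf w}
\newcommand{\dO}{\delta_O}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bK}{\mathbf K}
\newcommand{\bT}{\mathbf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\begin{document}

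\title[FRT presentations of generalized $q$-Onsager algebras]{FRT presentations of generalized $q$-Onsager algebras\\ and the factorized universal K-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $O_q$ be the generalized $q$-Onsager algebra of an arbitrary affine Kac--Moody algebra. We prove that every finite-dimensional module of the quantum loop algebra with a non-zero weight gives an FRT presentation of the comodule algebra $O_q$. The reflection algebra of the module is $O_q$ tensored with a polynomial algebra, and one crossing relation removes the second factor. We then write the universal K-matrix of $O_q$ as an explicit ordered product over the positive roots, which gives the LDU decomposition of all these K-operators. In untwisted type the factors are expressed in Lu--Wang's root vectors. On finite-dimensional modules the two triangular factors are then rational and, for $|q|\neq1$, the abelian factor is meromorphic. The FRT presentation of Baseilhac and Gainutdinov is the case of $\widehat{sl}_2$ and spin $\frac12$.
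\end{abstract}

\maketitle

{\small MSC: 17B37; 81R50; 81R10.}

{\small {\bf Keywords}: Reflection equation; FRT presentation; generalized $q$-Onsager algebra; universal K-matrix}

\section{Introduction}

\subsection{Background}
A quantum loop algebra $U$ can be described by Chevalley generators, by Drinfeld currents, or by L-operators (the FRT presentation). These descriptions are tied together by the factorization of the universal R-matrix over the positive roots \cite{KT,Da}. For comodule algebras over $U$, one replaces L-operators by K-operators satisfying a reflection equation. The basic examples are the generalized $q$-Onsager algebras $O_q=O_q(\ag)$ of \cite{BB}, which are the split quantum affine symmetric pairs of \cite{Ko}. Their root vectors and currents were constructed in \cite{BK,LW,Z1}.

For $\ag=\widehat{sl}_2$, Baseilhac and Gainutdinov \cite{BG} obtained an FRT presentation of $O_q$ together with its coaction and counits, building on \cite{BS,Te}. Their K-operator is a $2\times2$ matrix with an LDU decomposition in root vectors. They ask for an extension to higher rank, and for a universal K-matrix, written in root vectors, that specializes to this K-operator. In higher rank, the only R-matrix presentation of $O_q$ known to us is that for $\widehat{sl}_n$ and the vector representation \cite{MRS,Ko,Lu}.

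Universal K-matrices exist in Kac--Moody type \cite{AV}, and Kolb and Yakimov wrote them as sums over dual bases \cite{KY1,KY2}. Product formulas are known in finite type \cite{DK,WZ}, and for finite sets of real roots \cite{Z2}. In affine type, Appel, Li, Prze\'zdziecki and Vlaar \cite[Sec.\,1.3]{ALPV} expect a factorization into two rational triangular factors and a meromorphic abelian factor, with \cite{BG} as evidence. They construct abelian K-matrices by an independent method. They also note that meromorphy of the K-matrix on an arbitrary finite-dimensional module is open, even for $sl_2$.

\subsection{Goal \& Main results}
We extend the FRT theorem of \cite{BG} to all affine types and all representations, and prove the expected factorization for $O_q$.
\begin{itemize}
\item[(a)] Let $\ag$ be any affine Kac--Moody algebra, and $V$ any finite-dimensional $U$-module with a non-zero weight. By Theorem~\ref{thm:FRT}, the reflection algebra $\cA_V$ is the tensor product of $O_q$ and a polynomial algebra, and $O_q$ is presented by the reflection equation and a crossing relation. The coaction is a dressing by L-operators. The hypothesis on $V$ is necessary.
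\item[(b)] Theorem~\ref{thm:LDU} factorizes the universal K-matrix in every affine type. Each real root contributes a $q$-Hermite generating function, and the imaginary roots contribute a Gaussian. For untwisted $\ag$, Proposition~\ref{prop:braid} and Theorem~\ref{thm:ab} express all factors in the root vectors of \cite{BK,LW,Z1}.
\item[(c)] For untwisted $\ag$, Theorem~\ref{thm:mero} shows that on finite-dimensional modules the triangular factors are rational and, if $|q|\neq1$, the abelian factor is meromorphic.
\end{itemize}

The statement in (a) is modelled on Wendlandt's theorem for Yangians \cite{We}, but the proof uses no classical limit. It starts from the familiar link between the reflection equation and linear intertwining relations, see e.g.\ \cite{DM}. Sections~\ref{sec:O} and~\ref{sec:K} are essentially due to Kolb and Yakimov \cite{KY1}; we give short proofs in the normalization we need. The role of $q$-Hermite polynomials in this subject goes back to \cite{CKY}. The treatment of the abelian factor in (c) is guided by the case of R-matrices \cite{GTL}.

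\subsection{Perspectives}
We do not treat non-split symmetric pairs, for which the factorization is also expected in \cite{ALPV}, and we do not compare our abelian factor with the one constructed there. In twisted type we prove (a) and Theorem~\ref{thm:LDU}, but not (c). The conjecture of \cite{BG} on refined $q$-characters is not addressed.

\subsection{Text organization}
Sections~\ref{sec:O} and~\ref{sec:K} introduce $O_q$ and its universal K-matrix. Part (a) is proved in Section~\ref{sec:FRT}, part (b) in Sections~\ref{sec:LDU} and~\ref{sec:Dr}, and part (c) in Section~\ref{sec:mero}. The K-operator of \cite{BG} is recovered in Section~\ref{sec:rank1}.

\smallskip
{\bf Notations.} The number $q\in\C^*$ is not a root of unity, and $\log q$ is fixed. Some standard results that we quote are stated in the literature for an indeterminate $q$; as in \cite{BG,ALPV}, we use them for such complex $q$. All $U$-modules are finite-dimensional and of type 1. Numerical subscripts on operators indicate tensor factors. We often write $b$ for $b\ot1$ and $x$ for $1\ot x$.

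\section{The counital comodule algebra $O_q(\ag)$}\label{sec:O}

\subsection{The quantum loop algebra}
Let $\ag$ have Cartan matrix $(a_{ij})_{i,j\in I}$, root lattice $Q$ and basic imaginary root $\delta=\sum a_i\alpha_i$. Let $(\alpha_i,\alpha_j)=d_ia_{ij}$ with positive integers $d_i$, and put $q_i=q^{d_i}$, $\lambda_i=q_i-q_i^{-1}$. We denote by $U$ the Drinfeld--Jimbo algebra with generators $E_i,F_i,K_i^{\pm1}$, modulo $K_\delta=1$. We follow the conventions of \cite{L}, so that
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i .
\]
The algebra $U$ is $Q$-graded, and $|x|$ is the degree of $x$. We normalize the Chevalley involution by
\[
\omega(E_i)=f_i:=-q_iF_i,\qquad \omega(f_i)=E_i,\qquad \omega(K_i)=K_i^{-1}.
\]

Let $\mathcal F$ be the free algebra on the $E_i$. Let $r(x)=\sum x_{(1)}\ot x_{(2)}$ be the coproduct on $\mathcal F$ for which the $E_i$ are primitive and which is multiplicative for $(x\ot y)(x'\ot y')=q^{(|y|,|x'|)}xx'\ot yy'$. Lusztig's symmetric form is given by $(E_i,E_j)=\delta_{ij}q_i/\lambda_i$ and $(x,yy')=(r(x),y\ot y')$. Let $\partial_i$ and $\partial_i'$ be the adjoints of left and right multiplication by $E_i$.

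The $q$-Serre elements $S_{ij}\in\mathcal F$ are primitive, of degree $\nu_{ij}=s_i(\alpha_j-\alpha_i)\notin\Q\delta$. They generate the radical $J$ of the form, and $U^+=\mathcal F/J$. For $x\in U^+$ we have \cite[3.1.5--3.1.6]{L}
\begin{equation}\label{eq:comm}
\Delta(x)=\sum x_{(1)}K_{|x_{(2)}|}\ot x_{(2)},\qquad
[f_i,x]=\partial_i'(x)K_i-K_i^{-1}\partial_i(x).
\end{equation}

The weights of $U$-modules lie in $\Q Q/\Q\delta$. Let $\xi$ act on the weight $\mu$ by $q^{(\mu,\mu)/2}$, and let $\kappa$ act on a pair of weights $\mu,\mu'$ by $q^{(\mu,\mu')}$. For $|x|=\nu$,
\begin{equation}\label{eq:xi}
\xi x\xi^{-1}=q^{(\nu,\nu)/2}xK_\nu,\qquad \kappa(1\ot x)\kappa^{-1}=K_\nu\ot x,\qquad \Delta(\xi)=(\xi\ot\xi)\kappa .
\end{equation}
We put $\tilde x=\xi^{-1}x\xi$, so that $\tilde E_i=q_i^{-1}E_iK_i^{-1}$. Summing over dual homogeneous bases of $U^+$, set
\[
\cC=\sum y\ot y^*,\qquad \Theta=(\omega\ot\id)\cC,\qquad \fR=\Theta\kappa^{-1},\qquad \fR^\omega=(\omega\ot\id)\fR=\cC\kappa .
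\]
Then $\Delta(x)\fR=\fR\Delta^{op}(x)$ by \cite[4.1.2]{L}, and $\fR^\omega_{21}=\fR^\omega$. Since $\cC$ preserves the difference of the two weights,
\begin{equation}\label{eq:C}
\cC\ \text{ commutes with }\ \kappa^{-1}(\xi\ot\xi).
\end{equation}

\subsection{Wick ordering}
Define a linear map $\w$ from $\mathcal F$ to the free algebra $\C\langle B_i\,|\,i\in I\rangle$ by
\begin{equation}\label{eq:w}
\w(1)=1,\qquad \w(E_ix)=B_i\,\w(x)+q_i\,\w(\partial_ix).
\end{equation}
It is unitriangular with respect to word length, hence bijective.

\begin{lem}\label{lem:wick}
Put $\chi(x)=q^{(|x|,|x|)/2}$ for homogeneous $x$. For $x,y\in\mathcal F$,
\begin{equation}\label{eq:wick}
\w(xy)=\sum\chi(x_{(2)})\,(x_{(2)},y_{(1)})\,\w(x_{(1)})\,\w(y_{(2)}).
\end{equation}
In particular $\w(xE_i)=\w(x)B_i+q_i\w(\partial_i'x)$.
\end{lem}
\begin{proof}
We use induction on the length of $x$. We have
\[
\w(E_ixy)=B_i\w(xy)+q_i\w(\partial_i(x)y)+q_iq^{(\alpha_i,|x|)}\w(x\,\partial_iy).
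\]
Apply \eqref{eq:wick} to each term, using $r\partial_i=(\partial_i\ot\id)r$. By \eqref{eq:w}, the first two terms give
\[
\sum\chi(x_{(2)})(x_{(2)},y_{(1)})\,\w(E_ix_{(1)})\w(y_{(2)}).
\]
Since $\chi(E_ix_{(2)})=q_iq^{(\alpha_i,|x_{(2)}|)}\chi(x_{(2)})$, the third gives
\[
\sum q^{(\alpha_i,|x_{(1)}|)}\chi(E_ix_{(2)})(E_ix_{(2)},y_{(1)})\,\w(x_{(1)})\w(y_{(2)}).
\]
These correspond to the two summands of $r(E_ix)$.
\end{proof}

\begin{defn}
The algebra $O_q=O_q(\ag)$ has generators $B_i$, $i\in I$, and relations $\w(S_{ij})=0$, $i\neq j$.
\end{defn}

The map $\w$ induces a linear isomorphism $U^+\to O_q$. Indeed, $J$ is stable under $\partial_i$ and $\partial'_i$, so $\w(J)$ is an ideal. By \eqref{eq:wick} we have $\w(S_{ij}y)=\w(S_{ij})\w(y)$. Then \eqref{eq:w} and induction on the length show that the $\w(S_{ij})$ generate $\w(J)$.

\subsection{Coaction, counits and injection}
Define a coaction of $U$ on $\C\langle B_i\rangle$ by
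\[
\dO(B_i)=B_i\ot K_i^{-1}+1\ot(f_i+\tilde E_i).
\]

\begin{prop}
For $x\in\mathcal F$,
\begin{equation}\label{eq:coact}
\dO(\w(x))=\sum\w(x_{(2)})\ot\omega(x_{(1)})\,K_{|x_{(2)}|}^{-1}\,\tilde x_{(3)} .
\end{equation}
In particular,
\begin{equation}\label{eq:serre}
\dO(\w(S_{ij}))=\w(S_{ij})\ot K_{\nu_{ij}}^{-1},
\end{equation}
so $\dO$ makes $O_q$ a right comodule algebra.
\end{prop}
\begin{proof}
Call the right side of \eqref{eq:coact} $D(x)$. Applying $\omega$ to the commutator in \eqref{eq:comm} gives, for $|x|=\nu$,
\[
\tilde E_i\,\omega(x)=q^{(\alpha_i,\nu)}\omega(x)\tilde E_i-q_i\,\omega(\partial_ix)+q_iq^{(\alpha_i,\nu-\alpha_i)}\omega(\partial_i'x)K_i^{-2}.
\]
Expand $\dO(B_i)D(x)$ using this identity and \eqref{eq:w}. The terms in which $E_i$ multiplies $x_{(1)}$, $x_{(2)}$ or $x_{(3)}$ add up to $D(E_ix)$. The terms containing $\partial_ix_{(1)}$ give $-q_iD(\partial_ix)$. Those containing $\partial_i'x_{(1)}$ cancel those containing $\partial_ix_{(2)}$, because $(\partial_i'\ot\id)r=(\id\ot\partial_i)r$. Thus $D$ and $\dO\w$ satisfy the same recursion. Equation \eqref{eq:serre} follows because $S_{ij}$ is primitive and vanishes in $U$.
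\end{proof}

Following \cite{BG}, a counit is an algebra map $\epsilon\colon O_q\to\C$, and $\iota_\epsilon=(\epsilon\ot\id)\dO$. One counit is $\epsilon_0(B_i)=0$, since every monomial of $\w(S_{ij})$ contains $B_j$. By \eqref{eq:coact} the lowest term of $\iota_\epsilon\w(x)$ is $\omega(x)$, so $\iota_\epsilon$ is injective. It identifies $O_q$ with the coideal subalgebra generated by
\[
\iota_\epsilon(B_i)=-q_i\bigl(F_i-q_i^{-2}E_iK_i^{-1}\bigr)+\epsilon(B_i)K_i^{-1}.
\]
Hence $O_q$ is the algebra of \cite{BB,Ko}. All other values of the parameters there and in \cite{BG} are reached by rescaling the $B_i$ and applying an automorphism $E_i\mapsto t_iE_i$, $F_i\mapsto t_i^{-1}F_i$.

\section{The universal K-matrix}\label{sec:K}
Put
\[
\fX=\sum\w(y)\ot y^*\ \in\ \prod_\nu O_q\ot U^+_\nu,\qquad \fK=\fX\,(1\ot\xi).
\]
Let $\bar\delta(b)=\xi\,(\id\ot\omega)\dO(b)\,\xi^{-1}$, so that $\bar\delta(B_i)=B_i\ot K_i+1\ot(f_i+q_iE_iK_i)$.

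\begin{prop}\label{prop:K}
For $b\in O_q$ we have
\begin{align}
\dO(b)\,\fK&=\fK\,(\id\ot\omega)\dO(b),\label{eq:K1}\\
(\dO\ot\id)\fK&=\fR_{23}\,\fK_{13}\,\fR^\omega_{23},\label{eq:K2}\\
(\id\ot\Delta)\fK&=\fK_{12}\,\fR^\omega_{23}\,\fK_{13}.\label{eq:K3}
\end{align}
Moreover, $\fX$ is the only element of $\prod_\nu O_q\ot U^+_\nu$ with constant term $1$ such that $\dO(b)\fX=\fX\bar\delta(b)$ for all $b$.
\end{prop}
\begin{proof}
By \eqref{eq:comm}, the relation $\dO(B_i)\fX=\fX\bar\delta(B_i)$ reads
\[
K_i^{-1}\bigl(\partial_i\fX-(B_i+q_iE_i)\fX\bigr)=\bigl(\partial_i'\fX-\fX(B_i+q_iE_i)\bigr)K_i .
\]
By the triangular decomposition, it holds if and only if both brackets vanish. These two conditions are dual to the left and right recursions for $\w$. This proves \eqref{eq:K1} and uniqueness.

The dual of \eqref{eq:coact} is
\[
(\dO\ot\id)\fX=\Theta_{23}\cdot\kappa_{23}^{-1}\fX_{13}\kappa_{23}\cdot\xi_2^{-1}\cC_{23}\xi_2,
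\]
and \eqref{eq:C} turns this into \eqref{eq:K2}. The dual of \eqref{eq:wick} is $(\id\ot r)\fX=\fX_{12}(\sum\chi(y)\,y\ot y^*)_{23}\fX_{13}$, with the untwisted product. By \eqref{eq:comm} and \eqref{eq:xi} it gives
\[
(\id\ot\Delta)\fX=\fX_{12}\,\xi_2\cC_{23}\xi_2^{-1}\,\kappa_{23}\fX_{13}\kappa_{23}^{-1}.
\]
Multiplying by $\Delta(\xi)$ yields \eqref{eq:K3}.
\end{proof}

For a $U$-module $V$, let $V_z$ be its twist by $E_i\mapsto zE_i$, $F_i\mapsto z^{-1}F_i$. Let $\fK_V(z)\in (O_q\ot\End V)[[z]]$ be the action of $\fK$ on $V_z$. Let $R(w/z)$ and $R^\omega(zw)$ be the actions of $\fR$ and $\fR^\omega$ on $V_z\ot V_w$; they are power series in their arguments. Since $\fR$ intertwines $\Delta(\fK)$ with $\Delta^{op}(\fK)$, equation \eqref{eq:K3} shows that $\bK(z)=\fK_V(z)$ satisfies the reflection equation
\begin{equation}\label{eq:RE}
\bK_1(z)\,R^\omega(zw)\,\bK_2(w)\,R(w/z)=R(w/z)\,\bK_2(w)\,R^\omega(zw)\,\bK_1(z).
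\end{equation}
Both sides are power series in $w$ whose coefficients are Laurent series in $z$.

\section{FRT type presentation}\label{sec:FRT}

\subsection{The reflection algebra and the crossing relation}
\begin{defn}
The reflection algebra $\cA_V$ is generated by the entries of the coefficients of a series $\bK(z)=\xi+\sum_{n\geq1}\bK^{(n)}z^n$ with values in $\End V$, subject only to \eqref{eq:RE}.
\end{defn}

Let $V^*$ be the dual module and $\ev_V\colon V^*\ot V\to\C$ the evaluation map. The module $V^{**}$ is the twist of $V$ by the squared antipode, which sends $E_i$ to $q_i^{-2}E_i$. Put
\[
\bar d=\textstyle\sum a_id_i/\sum a_i,\qquad \zeta=q^{-2\bar d}.
\]
Let $g$ act on the weight $\mu$ by $q^{\varrho(\mu)}$, where $\varrho(\alpha_i)=2\bar d-2d_i$; note that $\varrho(\delta)=0$. Then $\fK_{V^{**}}(z)=g\,\fK_V(\zeta z)\,g^{-1}$.

Define series $\bK^*(z)$ and $\bK^{**}(z)$ over $\cA_V$, with values in $\End V^*$ and $\End V^{**}$, by
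\begin{equation}\label{eq:dual}
\ev_V\,\bK^*_1(z)=\ev_V\,\bK_2(z)^{-1}R^\omega_{V^*,V}(z^2)^{-1},\qquad \bK^{**}(z)=g\,\bK(\zeta z)\,g^{-1}.
\end{equation}
The first equation determines $\bK^*$ because $\ev_V$ is a perfect pairing. The \emph{crossing relation} is
\begin{equation}\label{eq:cross}
\ev_{V^*}\,\bK_1^{**}(z)\,R^\omega_{V^{**},V^*}(z^2)\,\bK_2^*(z)=\ev_{V^*}.
\end{equation}

Finally, let $Z(z)=1+\sum_{n\geq1}Z^{(n)}z^n$ be the generic series with coefficients in $\End_U(V)$. Let $\mathcal Z_V$ be the polynomial algebra on the coordinates of the $Z^{(n)}$. If $V$ is irreducible, $Z(z)$ is a scalar series.

\begin{thm}\label{thm:FRT}
Let $\ag$ be any affine Kac--Moody algebra and let $V$ be a $U$-module with a non-zero weight.
\begin{enumerate}
\item The assignment $\bK(z)\mapsto Z(z)\fK_V(z)$ is an algebra isomorphism $\cA_V\cong O_q\ot\mathcal Z_V$.
\item The assignment $\bK(z)\mapsto\fK_V(z)$ identifies $O_q$ with the algebra defined by the reflection equation \eqref{eq:RE} and the crossing relation \eqref{eq:cross}.
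\item In this presentation the coaction is
\[
(\dO\ot\id)\bK(z)=\mathbf L(z)_{23}\,\bK(z)_{13}\,\mathbf L^\omega(z)_{23}.
\]
Here $\mathbf L(z)$ and $\mathbf L^\omega(z)$ are $\fR$ and $\fR^\omega$ with the second factor acting on $V_z$; their entries lie in $U$ extended by the $K_\mu$ for weights $\mu$. The counits correspond bijectively to the numerical solutions $K_\epsilon(z)=\xi+O(z)$ of \eqref{eq:RE} and \eqref{eq:cross}. The map $\iota_\epsilon$ sends $\bK(z)$ to $\mathbf L(z)K_\epsilon(z)\mathbf L^\omega(z)$.
\end{enumerate}
\end{thm}

If all weights of $V$ vanish, then $R=R^\omega=1$ and $\cA_V$ is commutative. So the hypothesis cannot be weakened.

\subsection{Proof of the theorem}
\begin{lem}\label{lem:V}
Let $V$ be a $U$-module and $Y\in\End V$.
\begin{enumerate}
\item If $V$ has a non-zero weight and $\nu\in Q\setminus\Q\delta$, then $K_\nu\neq K_\nu^{-1}$ on $V$. In particular $E_i\neq0$ on $V$.
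\item If $Y$ commutes with all $F_i$, then $Y\in\End_U(V)$.
\item If $[Y,F_i]=eK_i^{-1}$ with $e\in\End_U(V)$, then $e=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The Weyl group permutes the weights of $V$ and acts irreducibly on $\Q Q/\Q\delta$. So the weights span this space, and one of them is not orthogonal to $\nu$.

(2) We may assume that $Y$ has a weight $\nu$. In the finite-dimensional module $\End V$ with the adjoint action, $Y$ is killed by every $F_i$. Hence $(\nu,\alpha_i)\leq0$, and in case of equality $Y$ is also killed by $E_i$. Since $\sum a_i(\nu,\alpha_i)=0$, equality holds for all $i$. Thus $Y$ is invariant.

(3) Write $V=\bigoplus M_n\ot L_n$, where $L_n$ is the $n$-dimensional simple module of $\langle E_i,F_i,K_i^{\pm1}\rangle$. Then $e=\bigoplus e_n\ot1$. Every $e'\in\End M_n$ gives an operator commuting with $F_i$, so
\[
0=\mathrm{tr}_V\bigl(e'[Y,F_i]\bigr)=[n]_{q_i}\,\mathrm{tr}_{M_n}(e'e_n).
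\]
Hence $e_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FRT}]
Elements of $\End_U(V)$ commute with $\fK_V$, $R$ and $R^\omega$. So $Z(z)\fK_V(z)$ satisfies \eqref{eq:RE}, and the map in (1) is well defined. We construct its inverse in four steps.

\emph{Step 1: the generators.} Write $\bK(z)=(1+zk+\cdots)\xi$, and let $k=\sum_\nu k_\nu$ be the decomposition by weights of $\End V$. Put $c_i=\lambda_i/q_i$. By \eqref{eq:xi} and \eqref{eq:C},
\begin{align*}
R(w/z)\bK_2(w)R^\omega(zw)&=(1+wD+\cdots)\,\xi_2,\\
R^\omega(zw)\bK_2(w)R(w/z)&=(1+wD^\omega+\cdots)\,\xi_2,
\end{align*}
where
\begin{align*}
D&=\sum_\nu K_\nu^{-1}\ot k_\nu+\sum_ic_i\,(z^{-1}f_i+z\tilde E_i)\ot E_i,\\
D^\omega&=\sum_\nu K_\nu\ot k_\nu+\sum_ic_i\,(zE_i+z^{-1}q_i^{-1}f_iK_i)\ot E_i .
\end{align*}
The coefficient of $w$ in \eqref{eq:RE} is therefore
\begin{equation}\label{eq:lin}
D\,\bK_1(z)=\bK_1(z)\,D^\omega .
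\end{equation}
The $\alpha_i$ are pairwise distinct modulo $\Q\delta$. Take the component of \eqref{eq:lin} of weight $\alpha_i$ in the second factor. Its constant term in $z$ gives
\[
(K_i-K_i^{-1})\ot k_{\alpha_i}=c_i\,[f_i,k]\ot E_i .
\]
By Lemma~\ref{lem:V}(1), $k_{\alpha_i}=c_i\,b_i\,E_i$ for a unique $b_i\in\cA_V$. Let $\varphi\colon\C\langle B_i\rangle\to\cA_V$ send $B_i$ to $b_i$, and let $\pi_z$ be the action on $V_z$. The whole component of weight $\alpha_i$ of \eqref{eq:lin} now says that
\begin{equation}\label{eq:int}
(\varphi\ot\pi_z)\dO(b)\cdot\bK(z)=\bK(z)\cdot(\varphi\ot\pi_z\omega)\dO(b)
\end{equation}
for $b=B_i$. Hence \eqref{eq:int} holds for all $b\in\C\langle B_i\rangle$.

\emph{Step 2: the relations.} Take $b=\w(S_{ij})$ in \eqref{eq:int}. By \eqref{eq:serre}, the constant term gives
\[
\varphi(b)\ot(K_{\nu_{ij}}-K_{\nu_{ij}}^{-1})=0 .
\]
So $\varphi(b)=0$ by Lemma~\ref{lem:V}(1), and $\varphi$ factors through $O_q$.

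\emph{Step 3: comparison with $\fK_V$.} Put $X(z)=\bK(z)\,\varphi(\fK_V(z))^{-1}=\sum_{n\geq0} X^{(n)}z^n$, so that $X^{(0)}=1$. By \eqref{eq:K1} and \eqref{eq:int}, $X(z)$ commutes with $b_iK_i^{-1}+z^{-1}f_i+z\tilde E_i$. That is,
\[
[X^{(n+1)},f_i]+[X^{(n)},b_iK_i^{-1}]+[X^{(n-1)},\tilde E_i]=0 .
\]
Suppose that $X^{(n-1)}$ and $X^{(n)}$ lie in $\cA_V\ot\End_U(V)$. Then $[X^{(n+1)},f_i]=-[X^{(n)},b_i]K_i^{-1}$. Lemma~\ref{lem:V}(3) gives $[X^{(n)},b_i]=0$, and then Lemma~\ref{lem:V}(2) gives $X^{(n+1)}\in\cA_V\ot\End_U(V)$. By induction, $X(z)$ has values in $\End_U(V)$ and its entries commute with $\varphi(O_q)$.

\emph{Step 4: the polynomial factor.} Let $N$ be the common value of the two sides of \eqref{eq:RE} for $\varphi(\fK_V)$. It is invertible. Substituting $\bK=X\varphi(\fK_V)$ in \eqref{eq:RE} gives $X_1(z)X_2(w)N=X_2(w)X_1(z)N$. So the entries of $X$ commute with each other. Thus $B_i\mapsto b_i$, $Z(z)\mapsto X(z)$ defines a homomorphism $O_q\ot\mathcal Z_V\to\cA_V$.

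This homomorphism sends $Z\fK_V$ to $\bK$. Conversely, $\fX=1+\sum c_iB_i\ot E_i+\cdots$, so the map in (1) sends $b_i$ to $B_i$, and hence $X$ to $Z$. This proves (1).

For (2), identify $\bK$ with $Z\fK_V$. Evaluation maps are $U$-linear and $\fK$ acts by $1$ on the trivial module. So \eqref{eq:K3} gives
\[
\ev_V\,\fK_{V^*}(z)_1\,R^\omega_{V^*,V}(z^2)\,\fK_V(z)_2=\ev_V,
\]
and the same holds with $V^*$ in place of $V$. It follows from \eqref{eq:dual} that $\bK^*(z)=(Z(z)^{-1})^t\,\fK_{V^*}(z)$ and $\bK^{**}(z)=Z(\zeta z)\fK_{V^{**}}(z)$. The left side of \eqref{eq:cross} is then $\ev_{V^*}\bigl(Z(z)^{-1}Z(\zeta z)\bigr)_1$. So \eqref{eq:cross} is equivalent to $Z(\zeta z)=Z(z)$. Since $\zeta$ is not a root of unity, this means $Z(z)=1$.

Part (3) follows from (2) and \eqref{eq:K2}.
\end{proof}

\section{The LDU decomposition}\label{sec:LDU}

\subsection{Root vectors}
Let $T_i=T''_{i,1}$ be Lusztig's automorphisms. Let $(i_k)_{k\in\Z}$ be the doubly infinite sequence obtained from a reduced expression of the translation by the sum of the fundamental (co)weights, as in \cite[Sec.\,3]{BN}. The real root vectors are
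\[
E_{\beta_k}=T_{i_0}^{-1}\cdots T_{i_{k+1}}^{-1}(E_{i_k})\quad(k\leq0),\qquad E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})\quad(k>0).
\]
The $\beta_k$ exhaust the positive real roots. Their finite part is positive for $k\leq0$ and negative for $k>0$. We use the order
\[
\beta_0\prec\beta_{-1}\prec\cdots\prec\delta\prec\cdots\prec\beta_2\prec\beta_1 .
\]
For real $\beta$ put $U_\beta=\C[E_\beta]$, $q_\beta=q^{(\beta,\beta)/2}$ and $\lambda_\beta=q_\beta-q_\beta^{-1}$. Let $U_\delta$ be the commutative algebra generated by the imaginary root vectors. We use the following facts \cite[Ch.\,38,\,40]{L}, \cite{Be,BCP,BN}.
\begin{itemize}
\item[(P1)] Multiplication in increasing order is an isometric isomorphism $\bigotimes_\gamma U_\gamma\to U^+$, and $(E_\beta,E_\beta)=q_\beta/\lambda_\beta$.
\item[(P2)] If $\Sigma$ is an initial or final segment of the order, the span $U_\Sigma$ of the ordered products over $\Sigma$ is a subalgebra.
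\item[(P3)] An element of $U_{\preceq\gamma}$ or $U_{\succeq\gamma}$ whose degree is a multiple of $\gamma$ lies in $U_\gamma$.
\end{itemize}
Let $r_\gamma$ be the adjoint of the multiplication of $U_\gamma$. Let $P\subset U_\delta$ be the space of primitive elements for $r_\delta$. We put $B_\beta=\w(E_\beta)$.

Let $\mathcal E_q(x,y)$ be the power series in two commuting variables determined by
\[
\mathcal E_q(0,0)=1,\qquad \mathcal E_q(q^2x,q^4y)=(1+x+y)\,\mathcal E_q(x,y).
\]
For $|q|<1$ it equals $\prod_{n\geq0}(1+q^{2n}x+q^{4n}y)^{-1}$, the generating function of the continuous $q$-Hermite polynomials.

\subsection{The product formula}
\begin{thm}\label{thm:LDU}
For every affine $\ag$ we have $\fK=\fX^+\,\fX_\delta\,\fX^-\,\xi$, where
\[
\fX^+=\fX_{\beta_0}\fX_{\beta_{-1}}\fX_{\beta_{-2}}\cdots,\qquad \fX^-=\cdots\fX_{\beta_3}\fX_{\beta_2}\fX_{\beta_1},
\]
and
\begin{align}
\fX_\beta&=\mathcal E_{q_\beta}\bigl(\lambda_\beta^2\,B_\beta\ot E_\beta,\ q_\beta\lambda_\beta^2\,1\ot E_\beta^2\bigr),\label{eq:real}\\
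\fX_\delta&=\exp\sum_a\Bigl(\w(p_a)\ot p_a^*+\tfrac12\,1\ot p_ap_a^*\Bigr).\label{eq:imag}
\end{align}
Here $\{p_a\}$ and $\{p_a^*\}$ are dual homogeneous bases of $P$, and the $\w(p_a)$ commute with each other.
\end{thm}
\begin{proof}
Split the order into an initial segment $\Sigma$ and its complement $\Sigma'$. By (P1) and (P2), the orthogonal complement of $U_\Sigma$ is the left ideal generated by the elements of positive degree of $U_{\Sigma'}$. Likewise, the orthogonal complement of $U_{\Sigma'}$ is a right ideal. Dually,
\begin{equation}\label{eq:tri}
r(U_\Sigma)\subset U^+\ot U_\Sigma,\qquad r(U_{\Sigma'})\subset U_{\Sigma'}\ot U^+ .
\end{equation}
Let $x\in U_\Sigma$ and $y\in U_{\Sigma'}$. In \eqref{eq:wick} we have $x_{(2)}\in U_\Sigma$ and $y_{(1)}\in U_{\Sigma'}$, and by (P1) their pairing vanishes in positive degree. Hence $\w(xy)=\w(x)\w(y)$. Using (P1) again, $\fX$ is the ordered product of the elements $\fX_\gamma=\sum\w(y)\ot y^*$, where $y$ runs over a basis of $U_\gamma$.

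It remains to compute $\fX_\gamma$. By \eqref{eq:tri}, $r(U_\gamma)\subset U_{\succeq\gamma}\ot U_{\preceq\gamma}$. By (P3), $r_\gamma(x)$ is therefore the part of $r(x)$ in which the degrees are multiples of $\gamma$, and $r_\gamma$ is multiplicative for the twisted product. For $x,y\in U_\gamma$, the pairing $(x_{(2)},y_{(1)})$ vanishes by (P1) unless the degree is a multiple of $\gamma$. So \eqref{eq:wick} holds in $U_\gamma$ with $r_\gamma$ in place of $r$.

Let $p\in U_\gamma$ be homogeneous and primitive, and let $\partial_p$ be the adjoint of multiplication by $p$ in $U_\gamma$. We obtain
\begin{equation}\label{eq:prim}
\w(py)=\w(p)\w(y)+\chi(p)\,\w(\partial_py),\qquad\text{that is,}\qquad
\partial_p\fX_\gamma=\bigl(\w(p)\ot1+\chi(p)\,1\ot p\bigr)\fX_\gamma .
\end{equation}

Let $\gamma=\beta$ be real and $p=E_\beta$. Then $\chi(p)=q_\beta$ and $\partial_pE_\beta^n=\lambda_\beta^{-2}(q_\beta^{2n}-1)E_\beta^{n-1}$. So replacing $E_\beta$ by $q_\beta^2E_\beta$ multiplies $\fX_\beta$ by $1+\lambda_\beta^2B_\beta\ot E_\beta+q_\beta\lambda_\beta^2\,1\ot E_\beta^2$. This is \eqref{eq:real}.

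Let $\gamma=\delta$. Since $(\delta,\delta)=0$, the algebra $U_\delta$ is an ordinary connected graded Hopf algebra. It is commutative and self-dual, hence cocommutative. By the Milnor--Moore theorem it is the symmetric algebra of $P$. Primitive elements are orthogonal to products of elements of positive degree, so the form is non-degenerate on $P$. By \eqref{eq:prim}, $\w(p)\w(p')=\w(pp')-(p,p')$ for $p,p'\in P$, which is symmetric in $p,p'$. Finally $\partial_{p_a}=\partial/\partial p_a^*$, so \eqref{eq:imag} is the unique solution of \eqref{eq:prim} with constant term $1$.
\end{proof}

\begin{cor}
In the presentation of Theorem~\ref{thm:FRT}, $\bK(z)$ is the product of the actions of $\fX^+$, $\fX_\delta\xi$ and $\xi^{-1}\fX^-\xi$ on $V_z$. With respect to the weight decomposition of $V$, these are upper unitriangular, block diagonal and lower unitriangular, respectively.
\end{cor}

\section{Applications to the Drinfeld type presentation}\label{sec:Dr}

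\subsection{Real root vectors}
Let $\fX_i$ and $\Theta_i$ be the parts of $\fX$ and $\Theta$ whose second factor lies in $\C[E_i]$. Put $\iota=\iota_{\epsilon_0}$, and let $\Upsilon_i=(\epsilon_0\ot\id)\fX_i$ be the quasi K-matrix of rank one. Let $\sigma$ denote the anti-involution of $O_q$ fixing the $B_j$, and also the anti-involution of $U$ fixing $E_j,F_j$ and inverting $K_j$.

Let $\bT_i$ be the braid group automorphisms of $O_q$ used in \cite{BK,LW,Z1}. Our normalization is the one in which the central elements $\mathbb K_i$ of \cite{LW} equal $1$. We quote three facts:
\begin{gather*}
\iota(\bT_i^{-1}b)=\Upsilon_i\,T_i^{-1}(\iota b)\,\Upsilon_i^{-1}\quad\text{and}\quad\bT_i^{-1}=\sigma\bT_i\sigma\qquad\text{\cite[Thm.\,A]{Z2}},\\
\Delta(T_i^{-1}x)=\Theta_i\,(T_i^{-1}\ot T_i^{-1})\Delta(x)\,\Theta_i^{-1}\qquad\text{\cite[37.3.2]{L}},\\
(\iota\ot\id)\fX_i=\Delta(\Upsilon_i)\,\Theta_i\,(\Upsilon_i^{-1}\ot1)\qquad\text{\cite{BW,KY1}}.
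\end{gather*}

\begin{prop}\label{prop:braid}
If $x\in U^+$ and $T_i(x)\in U^+$, then $\bT_i\,\w(x)=\w(T_ix)$. Consequently $B_{\beta_k}$ is obtained from $B_{i_k}$ by the formula defining $E_{\beta_k}$, with $\bT$ in place of $T$.
\end{prop}
\begin{proof}
Put $\cT=\bT_i^{-1}\ot T_i^{-1}$. The three facts give the first identity below. The second follows from it by applying $\sigma\ot\sigma$, since $(\sigma\ot\sigma)\dO=\bar\delta\sigma$:
\begin{equation}\label{eq:T}
\dO(\bT_i^{-1}b)\,\fX_i=\fX_i\,\cT\dO(b),\qquad \fX_i\,\bar\delta(b)=\cT^{-1}\bar\delta(\bT_i^{-1}b)\,\fX_i .
\end{equation}
By \cite[38.1.6,\,38.2.1]{L}, the elements $x$ in the statement form $\ker\partial_i$, and $T_i$ maps $\ker\partial_i$ isometrically onto $\ker\partial_i'$. Let $\fX'$ and $\fX''$ be the sums $\sum\w(y)\ot y^*$ over bases of $\ker\partial_i$ and $\ker\partial_i'$.

We have isometric decompositions $U^+\cong\C[E_i]\ot\ker\partial_i\cong\ker\partial_i'\ot\C[E_i]$, and $\w$ is multiplicative on both by \eqref{eq:wick}. So $\fX=\fX_i\fX'=\fX''\fX_i$. Proposition~\ref{prop:K} and the second identity in \eqref{eq:T} give
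\[
\dO(b)\,\fX''=\fX''\,\cT^{-1}\bar\delta(\bT_i^{-1}b).
\]
Each graded component of this equation is a finite sum, so we may apply $\cT$ to it. Then multiply on the left by $\fX_i$ and use the first identity in \eqref{eq:T}. We find that $\fX_i\,\cT\fX''$ intertwines $\dO$ and $\bar\delta$. By uniqueness, $\cT\fX''=\fX'$, which is the claim.
\end{proof}

\subsection{Imaginary root vectors}
From now on $\ag$ is untwisted and $I_0=I\setminus\{0\}$. Choose signs $o(i)$, $i\in I_0$, that are opposite on adjacent nodes. With $\omega_i$ the fundamental coweights, put
\[
x_{i,k}=o(i)^k\,T_{\omega_i}^{-k}(E_i),\qquad b_{i,k}=o(i)^k\,\bT_{\omega_i}^{-k}(B_i)\qquad(k\in\Z).
\]
Put $\psi_{i,0}=\lambda_i^{-1}$. The Drinfeld generators $\psi_{i,m}$ and $h_{i,m}$, $m\geq1$, satisfy \cite{Be,BCP}
\begin{gather}
[x_{i,m},F_i]=K_i\psi_{i,m},\qquad \lambda_i\sum_{m\geq0}\psi_{i,m}s^m=\exp\Bigl(\lambda_i\sum_{m\geq1}h_{i,m}s^m\Bigr),\label{eq:psi}\\
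[h_{i,m},x_{j,k}]=\frac{[ma_{ij}]_{q_i}}{m}\,x_{j,k+m},\label{eq:hx}\\
x_{i,k+1}x_{i,0}-q_i^2x_{i,0}x_{i,k+1}-q_i^2x_{i,k}x_{i,1}+x_{i,1}x_{i,k}=0.\label{eq:xx}
\end{gather}
The $h_{i,m}$ generate $U_\delta$. Moreover, $\Delta(h_{i,m})-h_{i,m}\ot1-1\ot h_{i,m}$ is a sum of terms whose factors have non-zero weight \cite[Sec.\,7]{Da}. So the $h_{i,m}$ form a basis of $P$.

The $b_{i,k}$ are $-q_i$ times the real root vectors of \cite{LW,Z1}. The imaginary root vectors $\acute\Theta_{i,m}$ of those papers are fixed by $\bT_{\omega_i}$. With $\acute\Theta_{i,0}=\lambda_i^{-1}$ and $\acute\Theta_{i,m}=0$ for $m<0$, they satisfy, for $k\geq0$,
\begin{equation}\label{eq:bb}
b_{i,k+1}b_{i,0}-q_i^2b_{i,0}b_{i,k+1}-q_i^2b_{i,k}b_{i,1}+b_{i,1}b_{i,k}=-q_i^2\bigl(\acute\Theta_{i,k+1}-\acute\Theta_{i,k-1}+\acute\Theta_{i,1-k}\bigr).
\end{equation}
The elements $\acute H_{i,m}$ are defined by
\[
\acute\Theta_i(s):=\lambda_i\sum_{m\geq0}\acute\Theta_{i,m}s^m=\exp\Bigl(\lambda_i\sum_{m\geq1}\acute H_{i,m}s^m\Bigr).
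\]

Let $C^{ij}(y)$ be the entries of the inverse of the matrix $D_{ij}(y)=y^{(\alpha_i,\alpha_j)}-y^{-(\alpha_i,\alpha_j)}$, $i,j\in I_0$. Put
\[
e_{i,2n-1}=0,\qquad e_{i,2n}=\frac{(q_i^n-q_i^{-n})^2}{2n\lambda_i}.
\]

\begin{thm}\label{thm:ab}
We have $\w(h_{i,m})=\acute H_{i,m}+e_{i,m}$, and
\[
\fX_\delta=\exp\sum_{m\geq1}\sum_{i,j\in I_0}m\lambda_i\lambda_j\,C^{ij}(q^m)\Bigl((\acute H_{i,m}+e_{i,m})\ot h_{j,m}+\tfrac12\,1\ot h_{i,m}h_{j,m}\Bigr).
\]
\end{thm}
\begin{proof}
By \eqref{eq:comm} and \eqref{eq:psi}, we have $\partial_i'x_{i,k}=q_i\psi_{i,k}$ for $k\geq0$, and $\partial_ix_{i,k}=0$ for $k\geq1$. Since $h_{i,m}$ is orthogonal to products in $U_\delta$, equation \eqref{eq:hx} gives
\begin{equation}\label{eq:gram}
(h_{i,m},h_{j,m})=(h_{i,m},\psi_{j,m})=q_j^{-1}\bigl([h_{i,m},E_j],x_{j,m}\bigr)=\frac{D_{ij}(q^m)}{m\lambda_i\lambda_j}.
\end{equation}
By \eqref{eq:imag}, it remains to compute $\w(h_{i,m})$.

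We drop the index $i$ from root vectors. Put $\Psi_k=\w(\psi_k)$, with $\Psi_k=0$ for $k<0$. By Proposition~\ref{prop:braid}, $\w(x_k)=b_k$ for $k\geq0$. The two recursions for $\w$ then give
\[
\w(x_kx_0)=b_kb_0+q_i^2\Psi_k,\qquad \w(x_0x_k)=b_0b_k+q_i^2\Psi_{-k}\qquad(k\geq0).
\]
The $x_k$ with $k\geq0$ stay in $U^+$ at each step of a reduced expression of $T_{\omega_i}^{-1}$. So Proposition~\ref{prop:braid} also gives
\[
\w(x_kx_1)=b_kb_1+q_i^2\,\bT_{\omega_i}^{-1}\Psi_{k-1},\qquad \w(x_1x_k)=b_1b_k+q_i^2\Psi_{1-k}\qquad(k\geq0).
\]
Apply $\w$ to \eqref{eq:xx} and compare with \eqref{eq:bb}:
\[
\Psi_{k+1}-q_i^2\,\bT_{\omega_i}^{-1}\Psi_{k-1}+\Psi_{1-k}=\acute\Theta_{k+1}-\acute\Theta_{k-1}+\acute\Theta_{1-k}.
\]
By induction, each $\Psi_k$ is a linear combination of the $\acute\Theta_m$, hence is fixed by $\bT_{\omega_i}$. Therefore
\[
\lambda_i\sum_{k\geq0}\Psi_ks^k=\frac{1-s^2}{1-q_i^2s^2}\,\acute\Theta_i(s).
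\]
On the other hand, \eqref{eq:prim} implies $\w(\exp p)=\exp\bigl(\w(p)+\frac12(p,p)\bigr)$ for $p\in sP[[s]]$. By \eqref{eq:psi} and \eqref{eq:gram},
\[
\lambda_i\sum_{k\geq0}\Psi_ks^k=\exp\sum_{m\geq1}\Bigl(\lambda_i\,\w(h_m)s^m+\frac{q_i^{2m}-q_i^{-2m}}{2m}\,s^{2m}\Bigr).
\]
Take logarithms, and use $2(q_i^{2n}-1)-(q_i^{2n}-q_i^{-2n})=(q_i^n-q_i^{-n})^2$.
\end{proof}

\begin{rem}
The counit $\epsilon_0$ kills $\w(x)$ when $|x|\notin2Q$. So it kills every $B_\beta$, and every $\acute H_{i,m}$ by \eqref{eq:bb}. Setting these elements to zero in Theorems~\ref{thm:LDU} and~\ref{thm:ab} gives a product formula for the quasi K-matrix. This is the affine analog of the formula of \cite{DK,WZ}.
\end{rem}

\subsection{The $q$-Onsager algebra}\label{sec:rank1}
Let $\ag=\widehat{sl}_2$, $o(1)=1$ and $V=\C^2$, with $E_1=F_0=e_{12}$ and $E_0=F_1=e_{21}$. Put $z^2=-qt$, $\lambda=q-q^{-1}$ and $c=\lambda/q$. On $V_z$,
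\[
E_{k\delta+\alpha_1}=zt^ke_{12},\qquad E_{k\delta+\alpha_0}=zt^ke_{21},\qquad h_m=t^m\,\frac{[m]_q}{m}\,\mathrm{diag}(q^{-m},-q^m).
\]
The real root vectors square to zero, and $\xi=q^{1/4}$. Theorems~\ref{thm:LDU} and~\ref{thm:ab} give
\[
\fK_V(z)=q^{1/4}\,\nu(t)
\begin{pmatrix}1&cz\sum_{k\geq0}b_kt^k\\0&1\end{pmatrix}
\begin{pmatrix}Y(t)^{-1}&0\\0&Y(q^2t)\end{pmatrix}
\begin{pmatrix}1&0\\cz\sum_{k\geq0}b_{-k-1}t^k&1\end{pmatrix},
\]
where
\[
Y(t)=\exp\Bigl(-\lambda\sum_{m\geq1}\frac{\acute H_mt^m}{1+q^{2m}}\Bigr),\qquad
\nu(t)=\exp\sum_{m\geq1}\frac{(q^m-q^{-m})\,t^{2m}}{m(q^m+q^{-m})(q^{2m}+q^{-2m})}.
\]

Let $\sigma_1=e_{12}+e_{21}$. Twisting $V_z$ by $\omega$ gives $V_{-q/z}$ conjugated by $\sigma_1$. So \eqref{eq:RE} becomes the standard reflection equation for $\bK(z)\sigma_1$.

In the notation of \cite{BG}, their $q$ is our $q^{-1}$, their $W_0,W_1$ are multiples of our $B_1,B_0$, and $t=u^{-2}$. The series $\acute\Theta(s)$ is unchanged by this translation. Up to a scalar series, $\fK_V(z)\sigma_1$ is then their K-operator $\bK^{\{r\}}(u)$ for $k_+=k_-$, and the product above is their $\sigma_1$-twisted LDU decomposition. Other values of $k_\pm$ follow by a diagonal conjugation. The twist proposed in \cite{BG} for the universal K-matrix is, up to rescaling, $\omega$ composed with the diagram automorphism. On $\C^2$ this difference is the factor $\sigma_1$.

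\section{Rationality and meromorphy}\label{sec:mero}

\begin{thm}\label{thm:mero}
Let $\ag$ be untwisted. Let $M$ be a finite-dimensional $O_q$-module and $V$ a $U$-module.
\begin{enumerate}
\item The factors $\fX^\pm$ act on $M\ot V_z$ by rational functions of $z$.
\item If $|q|\neq1$, the action of $\fX_\delta$ on $M\ot V_z$ converges near $z=0$ and extends meromorphically to $\C$.
\end{enumerate}
In particular, for $|q|\neq1$ the K-matrix $(\epsilon\ot\id)\fK_V(z)$ is meromorphic for every counit $\epsilon$ and every $V$.
\end{thm}
\begin{proof}
Call a sequence of matrices \emph{recurrent} if its generating function is rational. Equivalently, for large $n$ its entries are linear combinations of sequences $n^ka^n$. Termwise sums and products of recurrent sequences are recurrent.

(1) The $b_{i,k}$ generate $O_q$ and satisfy $[\acute H_{i,1},b_{i,k}]=[2]_{q_i}(b_{i,k+1}-b_{i,k-1})$ \cite{LW,Z1}. This is a linear recursion in the finite-dimensional space $\End M$, so the sequences $n\mapsto b_{i,k\pm n}$ are recurrent on $M$. The automorphism $\bT=\prod_{i\in I_0}\bT_{\omega_i}$ shifts the index $k$, up to sign. Hence $n\mapsto\bT^{\pm n}(b)$ is recurrent on $M$ for every $b\in O_q$. The same argument with the Drinfeld generators of $U$ shows that $n\mapsto T^{\pm n}(x)$ is recurrent on $V$ for every $x\in U$, where $T=\prod T_{\omega_i}$.

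Let $N$ be the length of the translation $\sum\omega_i$. For $k\leq0$ we have $E_{\beta_{k-N}}=T^{-1}E_{\beta_k}$ and $B_{\beta_{k-N}}=\bT^{-1}B_{\beta_k}$. The heights of the roots $\beta_{k-nN}$, $n\geq0$, form an increasing arithmetic progression. All these roots have positive finite part, so a product of sufficiently many of the $E_{\beta_k}$, $k\leq0$, vanishes on $V$. Thus $\fX^+$ acts as a finite sum of powers of $z$ times series
\[
\sum_{0\leq n_1\leq\cdots\leq n_l}Y_1(n_1)\cdots Y_l(n_l)\,z^{c_1n_1+\cdots+c_ln_l},
\]
where some inequalities may be strict, the $c_j$ are positive integers, and the $Y_j$ are recurrent. Summing over $n_l,\dots,n_1$ in turn shows that such a series is rational. The proof for $\fX^-$ is the same.

(2) By \eqref{eq:psi} and \eqref{eq:bb}, the series $\sum\psi_{i,m}s^m$ on $V$ and $\acute\Theta_i(s)$ on $M$ are rational. Their coefficients commute, and we restrict to a joint generalized eigenspace in $M\ot V$. There each series is a scalar rational function times a unipotent rational matrix, and the logarithm of the latter is rational.

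For $p=\sum n_a[a]$ in the group ring $\Lambda=\Z[\C^*]$, put $p\langle m\rangle=\sum n_aa^m$. We obtain
\[
\lambda_ih_{i,m}=\frac{p_i\langle m\rangle}{m}+N_{i,m},\qquad \lambda_i\acute H_{i,m}=\frac{p_i'\langle m\rangle}{m}+N_{i,m}',
\]
where $p_i,p_i'\in\Lambda$, and $N_{i,m},N'_{i,m}$ are commuting nilpotent matrices that are recurrent in $m$.

Since $C^{ij}(y^{-1})=-C^{ij}(y)$, the case $|q|>1$ is handled in the same way as $|q|<1$, by expanding in $q^{-1}$. So assume $|q|<1$. We have $y^{d_i}D_{ij}(y)y^{d_j}\in-\delta_{ij}+y\Z[y]$, hence $C^{ij}(y)=\sum_{k>0}c^{ij}_ky^k$ with integer coefficients. This series converges for $|y|<1$, because the non-zero roots of $\det D(y)$ are roots of unity.

Put $t=z^{\sum a_i}$ and substitute in Theorem~\ref{thm:ab}. The terms of the exponent that contain some $N$ or $N'$ are sums of series
\[
\sum_{m\geq1} C^{ij}(q^m)u_m\tau^m=\sum_kc_k^{ij}\,u(q^k\tau),\qquad \tau\in\{t,t^2\},
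\]
where $u(\tau)=\sum_{m\geq1}u_m\tau^m$ is rational. These series are meromorphic on $\C$. Their sum is nilpotent, so its exponential is meromorphic too.

The remaining scalar part of the exponent is
\[
\sum_{m\geq1}\Bigl(\frac{t^m}{m}F\langle m\rangle+\frac{t^{2m}}{2m}G\langle m\rangle\Bigr).
\]
Here $y\langle m\rangle=q^m$, and $F,G\in\Lambda[[y]]$ are given by
\[
F=\sum_{i,j}C^{ij}(y)\,p_i'p_j,\qquad
G=\sum_{i,j}\Bigl(C^{ij}(y)\,p_ip_j+C^{ij}(y^2)(y^{d_i}-y^{-d_i})^2\,p_j^{(2)}\Bigr),
\]
with $p^{(2)}=\sum n_a[a^2]$. To exclude square root singularities, we must show that $G$ is divisible by $2$.

Work modulo $2$. Then $p^{(2)}\equiv p^2$. Since $C$ is symmetric, $\sum C^{ij}p_ip_j\equiv\sum C^{jj}p_j^2$. Since $D$ is symmetric,
\[
C^{jj}=\sum_{i,k}C^{ij}D_{ik}C^{kj}\equiv\sum_i(C^{ij})^2D_{ii}\equiv\sum_iC^{ij}(y^2)(y^{d_i}-y^{-d_i})^2 .
\]
Hence $G\equiv0$. The exponential of the scalar part is therefore a product
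\[
\prod_a\prod_{k>0}(1-aq^kt)^{n_{a,k}}(1-aq^kt^2)^{n'_{a,k}}
\]
over a finite set of $a\in\C^*$. The exponents are integers with $\sum_k(|n_{a,k}|+|n'_{a,k}|)|q|^k<\infty$. So the product converges to a meromorphic function on $\C$.
\end{proof}

\begin{thebibliography}{ALPV}
\small
\bibitem[ALPV]{ALPV} A. Appel, J.-R. Li, T. Prze\'zdziecki, B. Vlaar, \emph{Quantum loop symmetric pairs and meromorphic abelian K-matrices}, arXiv:2611.17138.
\bibitem[AV]{AV} A. Appel, B. Vlaar, \emph{Tensor K-matrices for quantum symmetric pairs}, arXiv:2402.16676.
\bibitem[BW]{BW} H. Bao, W. Wang, \emph{A new approach to Kazhdan--Lusztig theory of type B via quantum symmetric pairs}, Ast\'erisque 402 (2018).
\bibitem[BB]{BB} P. Baseilhac, S. Belliard, \emph{Generalized $q$-Onsager algebras and boundary affine Toda field theories}, Lett. Math. Phys. 93 (2010).
\bibitem[BG]{BG} P. Baseilhac, A. M. Gainutdinov, \emph{FRT presentation of the $q$-Onsager comodule algebra and refined $q$-characters}, arXiv:2611.12874.
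\bibitem[BK]{BK} P. Baseilhac, S. Kolb, \emph{Braid group action and root vectors for the $q$-Onsager algebra}, Transform. Groups 25 (2020).
\bibitem[BS]{BS} P. Baseilhac, K. Shigechi, \emph{A new current algebra and the reflection equation}, Lett. Math. Phys. 92 (2010).
\bibitem[Be]{Be} J. Beck, \emph{Braid group action and quantum affine algebras}, and \emph{Convex bases of PBW type for quantum affine algebras}, Comm. Math. Phys. 165 (1994).
\bibitem[BCP]{BCP} J. Beck, V. Chari, A. Pressley, \emph{An algebraic characterization of the affine canonical basis}, Duke Math. J. 99 (1999).
\bibitem[BN]{BN} J. Beck, H. Nakajima, \emph{Crystal bases and two-sided cells of quantum affine algebras}, Duke Math. J. 123 (2004).
\bibitem[CKY]{CKY} W. R. Casper, S. Kolb, M. Yakimov, \emph{Bivariate continuous $q$-Hermite polynomials and deformed quantum Serre relations}, arXiv:2002.07895.
\bibitem[Da]{Da} I. Damiani, \emph{La R-matrice pour les alg\`ebres quantiques de type affine non tordu}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
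\bibitem[DM]{DM} G. W. Delius, N. J. MacKay, \emph{Quantum group symmetry in sine-Gordon and affine Toda field theories on the half-line}, Comm. Math. Phys. 233 (2003).
\bibitem[DK]{DK} L. Dobson, S. Kolb, \emph{Factorisation of quasi K-matrices for quantum symmetric pairs}, arXiv:1804.02912.
\bibitem[GTL]{GTL} S. Gautam, V. Toledano Laredo, \emph{Meromorphic tensor equivalence for Yangians and quantum loop algebras}, Publ. Math. IH\'ES 125 (2017).
\bibitem[KT]{KT} S. M. Khoroshkin, V. N. Tolstoy, \emph{The universal R-matrix for quantum untwisted affine Lie algebras}, Funct. Anal. Appl. 26 (1992).
\bibitem[Ko]{Ko} S. Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. 267 (2014).
\bibitem[KY1]{KY1} S. Kolb, M. Yakimov, \emph{Symmetric pairs for Nichols algebras of diagonal type via star products}, arXiv:1901.00490.
\bibitem[KY2]{KY2} S. Kolb, M. Yakimov, \emph{Short star products for quantum symmetric pairs and applications}, arXiv:2603.06132.
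\bibitem[Lu]{Lu} K. Lu, \emph{Isomorphism between twisted $q$-Yangians and affine $\imath$quantum groups: type AI}, arXiv:2308.12484.
\bibitem[LW]{LW} M. Lu, W. Wang, \emph{A Drinfeld type presentation of affine $\imath$quantum groups I: split ADE type}, arXiv:2009.04542.
\bibitem[L]{L} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[MRS]{MRS} A. Molev, E. Ragoucy, P. Sorba, \emph{Coideal subalgebras in quantum affine algebras}, Rev. Math. Phys. 15 (2003).
\bibitem[Te]{Te} P. Terwilliger, \emph{The alternating central extension of the $q$-Onsager algebra}, Comm. Math. Phys. 387 (2021).
\bibitem[WZ]{WZ} W. Wang, W. Zhang, \emph{An intrinsic approach to relative braid group symmetries on $\imath$quantum groups}, Proc. Lond. Math. Soc. 127 (2023).
\bibitem[We]{We} C. Wendlandt, \emph{The R-matrix presentation for the Yangian of a simple Lie algebra}, arXiv:1709.08162.
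\bibitem[Z1]{Z1} W. Zhang, \emph{A Drinfeld type presentation of affine $\imath$quantum groups II: split BCFG type}, Lett. Math. Phys. 112 (2022).
\bibitem[Z2]{Z2} W. Zhang, \emph{Relative braid group symmetries on $\imath$quantum groups of Kac--Moody type}, arXiv:2209.12860.
\end{thebibliography}

\end{document}
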